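\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\J{{\mathcal J}}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[Invariant densities and the critical order]{Invariant densities and the critical order of Fibonacci-like polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F35; Secondary 37F10, 37E05, 37C40, 37F25}

\begin{abstract}
Let $f(z)=z^\ell+c$, with $\ell$ even and $c$ real, have a kneading map satisfying $k-Q(k)\le N$ for large $k$. We show that if $\ell\ge160N\log_2\ell$, then no invariant probability measure is absolutely continuous with respect to any conformal measure on the Julia set. For a class containing the kneading maps $Q(k)=k-N$, it suffices that $\ell\ge200N$. For every even $\ell<N$ this class contains a map which does have such a measure. So the second bound is optimal up to a constant, and the first up to a logarithm.
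\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the ergodic theory of a polynomial $f$ is to decide whether the geometric measures on its Julia set $\J$ admit invariant densities. For $\delta>0$, a probability measure $\mu_\delta$ on $\J$ is \emph{$\delta$-conformal} if
\[
\mu_\delta(f(A))=\int_A|Df|^\delta\,d\mu_\delta
\]
for every Borel set $A$ on which $f$ is injective. By an \emph{acip} we mean an invariant probability measure which is absolutely continuous with respect to some conformal measure, of any exponent. We study the polynomials $f(z)=z^\ell+c$, with $\ell$ even and $c\in\R$, whose critical point is recurrent and lies in $\J$.

The combinatorics of $f$ are encoded by its kneading map $Q$, recalled in Section~\ref{sec:prelim}. The map is \emph{Fibonacci-like} if there is an integer $N\ge1$ such that
\begin{equation}\label{eq:fib}
k-Q(k)\le N\quad\text{for all large }k.
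\end{equation}
Examples are the period doubling map ($N=1$), the Fibonacci map ($N=2$), and all real infinitely renormalisable maps of bounded type.

Growth of the derivative along the critical orbit produces an acip, by results of Graczyk and Smirnov \cite{GS} and of Rivera-Letelier and Shen \cite{RS}. The latter cover the quadratic Fibonacci map. In the opposite direction, Bruin and Todd \cite[Theorem 1]{BT} considered Fibonacci-like maps which either satisfy $Q(k+1)>Q(Q^2(k)+1)$ for large $k$, or are infinitely renormalisable with periodic combinatorics. They proved that for such a combinatorial type and sufficiently large $\ell$, any acip must be supported on $\omega(0)$. Their proof uses scaling results from \cite{BKNS,Br2,LS}, and gives no explicit bound on $\ell$.

The infinitely renormalisable case is also related in \cite{BT} to work of Avila and Lyubich \cite{AL}, who obtain dissipative conformal measures of minimal exponent when the hyperbolic dimension does not drop under renormalisation. This applies, for instance, to fixed points of renormalisation. However, by \cite[Theorem E]{AL} the conservative case also occurs among quadratic-like Feigenbaum maps.

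Our main theorem strengthens \cite[Theorem 1]{BT} in three respects: it applies to every Fibonacci-like map, it makes no exception for $\omega(0)$, and the bound on $\ell$ is an explicit function of $N$.

\begin{theorem}\label{thm:main}
Let $f(z)=z^\ell+c$ satisfy \eqref{eq:fib}. In each of the following cases, $f$ has no acip with respect to any conformal measure:
\begin{itemize}
\item[(a)] $\ell\ge160N\log_2\ell$;
\item[(b)] $\ell\ge200N$ and
\begin{equation}\label{eq:sep}
Q(k+1)\ge Q^2(k)+2\quad\text{for all large }k.
\end{equation}
\end{itemize}
\end{theorem}

For example, a real infinitely renormalisable map whose successive periods have ratios at most $P$ has no acip once $\ell\ge160P\log_2\ell$, whether or not its combinatorics are periodic. Condition \eqref{eq:sep} holds whenever $Q(k)=k-N$ for large $k$. The next theorem shows that the bound on $\ell$ has to grow at least linearly with $N$.

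\begin{theorem}\label{thm:exist}
For every even $\ell\ge2$ and every $N>\ell$ there is $c\in\R$ such that $z^\ell+c$ has an acip and $Q(k)=k-N$ for all large $k$.
\end{theorem}

Let $\ell_0(N)$ be the least even number such that no map satisfying \eqref{eq:fib} with $\ell\ge\ell_0(N)$ has an acip. The two theorems give
\[
N\le\ell_0(N)\le CN\log(2N)
\]
for an absolute constant $C$. Within the class \eqref{eq:sep}, the threshold lies between $N$ and $200N$. We do not know whether the logarithm is needed in general. The constants are not optimised, and our results do not decide low degree cases such as the quadratic period doubling map and the quartic Fibonacci map, whose Julia sets have zero area by \cite{DS,Zh}.

The exception for $\omega(0)$ is removed by the following result, which needs no assumption on $Q$ or $\ell$. It therefore also applies to the long-branched maps of \cite[Theorem 2]{BT}.

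\begin{theorem}\label{thm:pos}
Let $f(z)=z^\ell+c$, with $\ell$ even and $c$ real, have a recurrent critical point in $\J$. Then every acip of $f$ is ergodic, has positive entropy and Lyapunov exponent, and has support $\J$.
\end{theorem}

The idea of contradicting Kac's Lemma by means of the branches at the closest precritical points is taken from \cite{BT}. The main new ingredient is Proposition~\ref{prop:scale}, a lower bound for the distance from these points to $0$. Its proof uses cross-ratio inequalities of the kind found in \cite{KN,BKNS,Br2}. It requires neither a priori bounds nor convergence of scaling ratios. Instead, a fast contraction of scales creates Koebe space, and this space limits the contraction at later times.

Section~\ref{sec:prelim} collects the real tools, and Section~\ref{sec:crit} reduces Theorem~\ref{thm:main} to a scaling estimate. Theorems~\ref{thm:main} and \ref{thm:exist} are proved in Sections~\ref{sec:large} and \ref{sec:small}, and Section~\ref{sec:eq} gives a consequence for equilibrium states. Appendix A proves Theorem~\ref{thm:pos}, and Appendix B proves two combinatorial lemmas. From now on, constants $C$ and terms $O(1)$ may depend on $f$ and on the measures considered, but not on the running index.

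\section{Preliminaries}\label{sec:prelim}

\subsection{Cutting times}
We always assume that $0\in\J$ and that $0$ is recurrent. This is automatic when $Q(k)\to\infty$. Then $0$ is not periodic, $|f^n(0)|\le2$ for all $n$, and $f$ has no attracting or parabolic cycle in $\C$. On the interval $\J\cap\R$ the map $f$ is unimodal with negative Schwarzian derivative, and the preimages of $0$ are dense, see \cite{MS}.

A point $x>0$ is a \emph{closest precritical point} of order $n\ge1$ if $f^n(x)=0$ and $f^n$ is monotone on $[0,x]$. These points form a sequence $z_0>z_1>\cdots$ tending to $0$. Their orders $1=S_0<S_1<\cdots$ are the \emph{cutting times}, and the \emph{kneading map} is defined by
\[
S_k=S_{k-1}+S_{Q(k)},\qquad 0\le Q(k)<k,
\]
with $Q(0)=0$. Put
\[
d_k=|f^{S_k}(0)|,\qquad u_k=z_k^\ell,\qquad z_{-1}=u_{-1}=\infty.
\]
We use the following standard facts, see \cite{Br1} or \cite[Section 2]{BT}. For $k\ge1$, the interval $[0,z_{k-1}]$ is a maximal interval of monotonicity of $f^{S_k}$, and $|f^{S_k}(z_{k-1})|=d_{Q(k)}$. For $k\ge0$ we have $|f^{S_k}(z_{k+1})|=z_{Q(k+1)}$ and
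\begin{equation}\label{eq:pos}
z_k\le z_{Q(k+1)}<d_k<z_{Q(k+1)-1}.
\end{equation}
If $f$ is renormalisable with period $p$, then $p$ is a cutting time and divides all later cutting times. So an infinitely renormalisable map whose periods have ratios at most $P$ satisfies \eqref{eq:fib} with $N=P-1$.

Under \eqref{eq:fib} we have, for large $k$, both $S_k\ge2S_{k-N}$ and $S_{k+N}\ge NS_{k-N}$. Hence
\begin{equation}\label{eq:growth}
n\log2\le N\log S_n+O(1),\qquad n\log N\le2N\log S_n+O(1).
\end{equation}

\subsection{Branches at the critical value}
Let $\phi_k(u)=\pm f^{S_k-1}(c+u)$, with the sign chosen so that $\phi_k(0)=d_k$. On its maximal interval of monotonicity around $0$, this map is a decreasing diffeomorphism. For $k\ge1$ we write it as
\[
\phi_k:(-v_k,u_{k-1})\to(-d_{Q(k)},d_k^*),
\]
where $v_k=d_k^*=\infty$ is allowed. We also put $v_0=d_0^*=\infty$. With $q=Q(k+1)$,
\[
\phi_k(u_k)=0,\qquad\phi_k(u_{k+1})=z_q,\qquad\phi_q(d_k^\ell)=-d_{k+1}.
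\]
The next two lemmas describe the endpoint $d_k^*$. They belong to the theory of co-cutting times in \cite{Br1}, and are proved in Appendix B.

\begin{lemma}\label{lem:star}
Suppose that $v_k<\infty$. There is a unique $m=m_k$ with $0<m<S_k$ and $f^{m-1}(c-v_k)=0$. Moreover:
\begin{itemize}
\item[(a)] $S_k-m_k=S_{k^*}$ for some $k^*<k$, and $d_k^*=d_{k^*}$. In particular, $m_k\ge S_{Q(k)}$.
\item[(b)] The map $h(u)=|f^{m-1}(c+u)|$ is an increasing diffeomorphism on $(-v_k,u_{k-1})$, with $h(-v_k)=0$ and $h(u_k)=z_{k^*}$. It satisfies $h(x^\ell)>x$ for $0\le x\le z_k$.
\item[(c)] If $S_{k^*}>m_k$, then $m_{k^*}=m_k$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:reset}
Suppose that $q=Q(k+1)\ge1$. If $d_k^*>z_{q-1}$, then $v_{k+1}<\infty$ and $(k+1)^*=Q(q)$. Otherwise $m_{k+1}=m_k$.
\end{lemma}

\subsection{Convexity}
Let $h$ be a diffeomorphism with non-positive Schwarzian derivative, from a bounded open interval onto a bounded interval $(a,b)$. Then $|h'|^{-1/2}$ is convex, and integration gives the familiar inequality
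\begin{equation}\label{eq:two}
h'(x)h'(y)\le\Big(\frac{h(x)-h(y)}{x-y}\Big)^2.
\end{equation}
Also,
\begin{equation}\label{eq:convex}
\frac1{h-a}\quad\text{and}\quad\frac1{b-h}\quad\text{are convex.}
\end{equation}
Indeed, let $H$ be one of these functions. Its Schwarzian derivative is non-positive, so $|H'|^{-1/2}$ is positive and convex. It has lower limit $0$ at the endpoint where $H$ is infinite, and so it increases away from that endpoint. Thus $H$ and $|H'|$ both decrease away from that endpoint, which proves \eqref{eq:convex}.

We measure the derivative at $z_k$ in two ways:
\begin{equation}\label{eq:beta}
\beta_k=\frac{u_k|\phi_k'(u_k)|}{d_k},\qquad
\kappa_k=z_k^2\,|Df^{S_k}(z_k)|=\ell z_kd_k\beta_k.
\end{equation}

\begin{lemma}\label{lem:ineq}
For $k\ge1$,
\begin{equation}\label{eq:ends}
\beta_k\le\frac1{1-d_k/d_k^*},\qquad u_k|\phi_k'(0)|\ge d_k\Big(1-\frac{d_k}{d_k^*}\Big).
\end{equation}
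If $q=Q(k+1)\ge1$ and $A_k=\beta_q(1+d_q/d_{k+1})$, then
\begin{gather}
\frac{1-z_q/d_k}{1+z_q/d_{Q(k)}}\le\frac{u_{k+1}}{u_k}\le\frac{1-z_q/d_k}{1-d_k/d_k^*},\label{eq:ratio}\\
1+\frac1{A_k}\le\frac{d_k^\ell}{u_q}\le\frac{1+d_{k+1}/d_q}{1-d_{k+1}/d_{Q(q)}},\label{eq:land}\\
\frac{u_k}{u_{k+1}}\le\ell\Big(1+\frac{z_q}{d_{Q(k)}}\Big)(1+A_k).\label{eq:step}
\end{gather}
\end{lemma}

\begin{proof}
Take a finite $b$ with $d_k<b\le d_k^*$. By \eqref{eq:convex}, the function $1/(b-\phi_k)$ is convex on $[0,u_k]$. Comparing its derivatives at the endpoints with the slope of its chord gives
\[
\frac{u_k|\phi_k'(u_k)|}{b^2}\le\frac1{b-d_k}-\frac1b\le\frac{u_k|\phi_k'(0)|}{(b-d_k)^2}.
\]
Letting $b\to d_k^*$ yields \eqref{eq:ends}. With $\theta=u_{k+1}/u_k$ and $a=d_{Q(k)}$, convexity also gives
\[
\frac1{a+z_q}\le\frac{1-\theta}{a+d_k}+\frac\theta a,\qquad
\frac1{b-z_q}\le\frac{1-\theta}{b-d_k}+\frac\theta b.
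\]
Solving for $\theta$ and using $z_q<d_k$ yields \eqref{eq:ratio}.

The function $1/(d_q-\phi_q)$ is convex on $(0,u_{q-1})$, so at $d_k^\ell$ it lies above its tangent at $u_q$:
\[
\frac1{d_q+d_{k+1}}\ge\frac1{d_q}-\frac{\beta_q}{d_q}\Big(\frac{d_k^\ell}{u_q}-1\Big).
\]
This is the left inequality of \eqref{eq:land}. The right one is the convexity of $1/(d_{Q(q)}+\phi_q)$ at the points $0<u_q<d_k^\ell$. Finally, \eqref{eq:land} gives
\[
\frac{z_q}{d_k}\le\Big(1-\frac1{1+A_k}\Big)^{1/\ell}\le1-\frac1{\ell(1+A_k)},
\]
so \eqref{eq:step} follows from \eqref{eq:ratio}.
\end{proof}

\section{A condition which rules out acips}\label{sec:crit}

Write $h_\mu$, $\lambda(\mu)$ and $HD(\mu)$ for the entropy, Lyapunov exponent and Hausdorff dimension of an invariant measure $\mu$. We need the following result of Dobbs \cite[Theorem 8]{Do}, which extends work of Ledrappier \cite{Le}.

\begin{theorem}\label{thm:dobbs}
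Let $\mu_\delta$ be a $\delta$-conformal measure of a rational map, with $\delta>0$, and let $\mu$ be an ergodic invariant probability measure with $\lambda(\mu)>0$. Then $\mu\ll\mu_\delta$ if and only if $HD(\mu)=\delta$. In that case $\mu\ge\eps\mu_\delta$ for some $\eps>0$.
\end{theorem}

By Theorem~\ref{thm:pos}, this applies to every acip of our maps.

\begin{lemma}\label{lem:kac}
If $\ell\ge4$ and $f$ has an acip, then $\beta_k\ge C^{-1}z_k^4\sqrt{S_k}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $\mu\ll\mu_\delta$ be an acip. By Theorems~\ref{thm:pos} and \ref{thm:dobbs}, we have $\mu\ge\eps\mu_\delta$ and $\delta\le2$. Consider the double sector
\[
\Sigma=\{\pm re^{i\theta}:r>0,\ |\theta|<\pi/\ell\}.
\]
The point $e^{2\pi i/\ell}z_0$ belongs to $\J\sm\overline\Sigma$. Let $B$ be a disc around it whose closure is disjoint from $\overline\Sigma$. Conformal measures have full support, so $\mu_\delta(B)>0$. Let $E_n$ be the set of points whose first visit to $B$ is at time $n\ge0$. These sets are disjoint and $E_{n+1}\subset f^{-1}(E_n)$. So $\mu(E_n)$ is non-increasing, and therefore $\mu(E_n)\le1/n$.

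By \eqref{eq:pos}, the image of $(0,z_{k-1})$ under $f^{S_k}$ contains $(-z_k,z_k)$. All critical values of $f^{S_k}$ are real. Hence the inverse branch $\chi$ of $f^{S_k}$ with $\chi(0)=z_k$ extends univalently to
\[
\Omega=(\C\sm\R)\cup(-z_k,z_k),
\]
and it is real on $\Omega\cap\R$.

Let $0\le j<S_k$ and $U=f^j(\chi(\Omega))$. Then $0\notin U$, because $f^{S_k-j}$ is injective on $U$. If $z=f^j(\chi(w))$ and $f(z)$ is real, then $w$ is real, and so $z$ is real. Thus $U$ avoids $\partial\Sigma$. As $U$ is connected and meets $\R$, it lies in $\Sigma$. We conclude that $\chi(B)\subset E_{S_k}$, whence
\begin{equation}\label{eq:kac}
\eps\int_B|\chi'|^\delta\,d\mu_\delta=\eps\mu_\delta(\chi(B))\le\frac1{S_k}.
\end{equation}

By \eqref{eq:beta}, $|\chi'(0)|=z_k/(\ell d_k\beta_k)\ge z_k/(2\ell\beta_k)$. Put $w_0=iz_k/2$. The Koebe theorem in the disc $\{|w|<z_k\}$ gives $|\chi'(w_0)|\ge C^{-1}|\chi'(0)|$. In the upper half-plane, with its hyperbolic distance $\rho$ of curvature $-1$, the same theorem reads
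\[
|\chi'(w)|\operatorname{Im}w\ge e^{-2\rho(w,w_0)}|\chi'(w_0)|\operatorname{Im}w_0.
\]
For $w\in B$ we have $\rho(w,w_0)\le\log(1/z_k)+C$. Hence $|\chi'|\ge C^{-1}z_k^4/\beta_k$ on $B$. Now \eqref{eq:kac} gives $z_k^4/\beta_k\le CS_k^{-1/\delta}\le CS_k^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:crit}
If $f$ is Fibonacci-like, $\ell\ge4$ and
\begin{equation}\label{eq:crit}
\limsup_{n\to\infty}\frac{\log(1/z_n)}{\log S_n}<\frac18,
\end{equation}
then $f$ has no acip.
\end{proposition}

\begin{proof}
Suppose that there is an acip. By Lemma~\ref{lem:kac} and \eqref{eq:growth}, the numbers $\beta_k$ grow exponentially. Choose $n\ge1$ with $\sum_{k\ge n}1/\beta_k\le1/2$. For $k\ge n$, inequality \eqref{eq:ends} shows that $k^*$ is defined and that $d_k\ge(1-1/\beta_k)d_{k^*}$. Iterating $k\mapsto k^*$ until the index falls below $n$, we obtain
\[
d_k\ge\tfrac12\min_{j<n}d_j\quad\text{for all }k\ge n.
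\]
But $d_k\to0$ by \eqref{eq:fib} and \eqref{eq:pos}.
\end{proof}

\section{Fibonacci-like maps of large order}\label{sec:large}

In this section we assume \eqref{eq:fib}, and fix $n_0>N$ such that $k-Q(k)\le N$ for $k\ge n_0$. By \eqref{eq:pos},
\begin{equation}\label{eq:window}
z_k<d_k<z_{k-N}\quad\text{for }k\ge n_0.
\end{equation}
Write $Z_n=\log(1/z_n)$. Theorem~\ref{thm:main} will follow from the next estimate.

\begin{proposition}\label{prop:scale}
\begin{itemize}
\item[(a)] If $\ell\ge18N$, then
\[
(\ell-9N)Z_n\le19N\log_2\ell\cdot\log S_n+O(1).
\]
\item[(b)] If $\ell\ge14$ and \eqref{eq:sep} holds, then
\[
(\ell-3N)Z_n\le n\log(5\ell^2)+O(1).
\]
\end{itemize}
\end{proposition}

In view of \eqref{eq:step}, we need upper bounds for $\beta_k$. The bound \eqref{eq:ends} is poor when $d_{k^*}$ is close to $d_k$, and in that situation we compare the derivatives at $z_k$ and $z_{k^*}$ instead.

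\subsection{Passing from $k$ to $k^*$}

\begin{lemma}\label{lem:one}
Suppose that $v_k<\infty$, and let $m=m_k$. For $y\ge1/z_k$ put
\[
G(y)=\frac1{|f^m(1/y)|},\qquad\Delta(y)=\ell\Big(1-\frac{G(y)}y\Big).
\]
Then $G(1/z_k)=1/z_{k^*}$ and $G'(1/z_k)=\kappa_k/\kappa_{k^*}$. Moreover $0<\Delta<\ell$, and
\begin{gather}
0<G'(y)\le\big(1+\sqrt{\Delta(y)}\big)^2\le4\ell,\label{eq:G}\\
\frac{\kappa_k}{\kappa_{k^*}}\le\ell z_k\Big(\frac1{|f^m(0)|}-\frac1{z_{k^*}}\Big).\label{eq:G0}
\end{gather}
\end{lemma}

\begin{proof}
With $h$ as in Lemma~\ref{lem:star}(b), we have $G(y)=1/h(y^{-\ell})$. That lemma and the chain rule give the two identities, as well as $G'>0$ and $0<G(y)<y$. By \eqref{eq:convex}, the function $1/h$ is convex. Its tangent at $u=y^{-\ell}$ gives
\[
G(y)+\frac s\ell\,yG'(y)\le\frac1{h((1-s)u)}\quad\text{for }0<s\le1.
\]
For $s=1$ and $y=1/z_k$ this is \eqref{eq:G0}. For $s<1$, the inequality $h(x^\ell)>x$ bounds the right hand side by
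\[
y(1-s)^{-1/\ell}\le y\Big(1+\frac s{\ell(1-s)}\Big).
\]
Hence $G'(y)\le\frac1{1-s}+\frac{\Delta(y)}s$. Taking $s=\sqrt\Delta/(1+\sqrt\Delta)$ proves \eqref{eq:G}.
\end{proof}

Under \eqref{eq:sep}, one such step is enough.

\begin{lemma}\label{lem:sep}
If \eqref{eq:sep} holds, then $\limsup_k\beta_k\le\ell+2$.
\end{lemma}

\begin{proof}
We first show that $k^*=Q^2(k)$ for all large $k$. Since $m_k\ge S_{Q(k)}\to\infty$, the second alternative of Lemma~\ref{lem:reset} cannot hold for all large $k$. So $k^*=Q^2(k)$ for arbitrarily large $k$. For such an index, \eqref{eq:pos} and \eqref{eq:sep} give $d_k^*>z_{Q^2(k)}\ge z_{Q(k+1)-1}$. Hence $(k+1)^*=Q^2(k+1)$ by Lemma~\ref{lem:reset}, and we conclude by induction.

Now take $k$ large, and put $j=k^*$ and $a=|f^{m_k}(0)|$. Then $a\in(0,z_j)$ and $\phi_j(a^\ell)=d_k$. By \eqref{eq:pos} and \eqref{eq:sep},
\[
d_k<z_{j+1}<z_{Q(j+1)}=\phi_j(u_{j+1}).
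\]
As $\phi_j$ decreases, $d_k<z_{j+1}<a<z_j<d_j$. With $r=d_j/d_k$, formulas \eqref{eq:beta} and \eqref{eq:G0} therefore give
\[
\frac{\beta_k}{\beta_j}\le\ell r\Big(\frac{z_j}a-1\Big)\le\ell r(r-1).
\]
If $\beta_k>1$, then $r\le\beta_k/(\beta_k-1)$ by \eqref{eq:ends}, and so $(\beta_k-1)^2\le\ell\beta_j$. In all cases
\[
\beta_k\le1+\sqrt{\ell\beta_j}\le1+\tfrac12\ell+\tfrac12\beta_j.
\]
Since $j<k$, the sequence $(\beta_k)$ is bounded. Since $j\to\infty$ with $k$, its upper limit is at most $\ell+2$.
\end{proof}

In general we have to follow a long chain $k\to k^*\to k^{**}\to\cdots$. The next lemma bounds the loss in terms of the growth of the cutting times. Its first part handles almost saddle-node cascades, in the spirit of Yoccoz's lemma on almost parabolic maps.

\begin{lemma}\label{lem:chain}
Let $\ell\ge6N$. If $p\ge n_0$ is obtained from $q$ by zero or more steps $k\to k^*$, then
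\[
\frac{\kappa_q}{\kappa_p}\le\ell^4\Big(\frac{S_q}{S_p}\Big)^{4\log_2\ell}.
\]
\end{lemma}

\begin{proof}
Label the step $k\to k^*$ by $m_k$, and divide the chain into maximal runs of steps with the same label. Let $k_0\to k_1\to\dots\to k_t$ be a run with label $m$. Then
\[
S_{Q(k_0)}\le m<S_{k_{t-1}},
\]
so $Q(k_0)<k_{t-1}\le k_0-t+1$. Hence $t\le N$.

Put $y_s=1/z_{k_s}$, and apply Lemma~\ref{lem:one} on $[y_{t-1},\infty)$. We have $y_{s+1}=G(y_s)<y_s$ and
\[
\frac{\kappa_{k_0}}{\kappa_{k_t}}=\prod_{s=0}^{t-1}G'(y_s).
\]
Let $j<t$ be the first index with $\Delta(y_j)>t^{-2}$, and put $j=t$ if there is none. By \eqref{eq:G}, the factors with $s<j$ have product at most $(1+1/t)^{2t}\le e^2$. Let $\Pi$ be the product of the remaining factors. If $j\ge t-1$, then $\Pi\le4\ell$. Otherwise $G^{t-1-j}$ maps $[y_{j+1},y_j]$ diffeomorphically onto $[y_t,y_{t-1}]$. It has negative Schwarzian derivative, so \eqref{eq:two} gives
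\[
\frac{\Pi^2}{G'(y_j)G'(y_{t-1})}\le\Big(\frac{y_{t-1}-y_t}{y_j-y_{j+1}}\Big)^2\le\Big(\frac{\ell}{\Delta(y_j)}\Big)^2\le(\ell t^2)^2.
\]
Thus $\Pi\le4\ell^2t^2$ in all cases, and
\[
\kappa_{k_0}/\kappa_{k_t}\le4e^2\ell^2N^2\le\ell^4.
\]

If $k\to k^*$ is the last step of a run and another run follows, then $S_{k^*}\le m_k$ by Lemma~\ref{lem:star}(c). This means that $S_k\ge2S_{k^*}$. So there are at most $1+\log_2(S_q/S_p)$ runs, and the lemma follows.
\end{proof}

\subsection{The scaling estimate}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
(a) Call an index $k$ \emph{wide} if $\log(u_k/u_{k+1})\ge1$. For all but finitely many wide $k$ there is a wide index in $[n_0,k-2N]$. Fix such a $k$, and let $i=i(k)$ be the largest wide index in that range. Put
\[
q=Q(k+1),\qquad R=z_i/z_{k+1}.
\]

We use the gap between $z_{i+1}$ and $z_i$ as Koebe space. Since $q\ge k+1-N$, inequality \eqref{eq:window} gives $d_q<z_{i+1}$. Put $q_0=q$ and $q_{s+1}=q_s^*$, and stop at the first $r\ge0$ with $d_{q_r}^*\ge z_i$. Such an $r$ exists, because the indices decrease and the chain can only end at an index with $d^*=\infty$. For $0\le s\le r$ we have $z_{q_s}<d_{q_s}<z_i$, and so $q_s>i$.

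The adjacent intervals $[d_{q_s},d_{q_s}^*]$, $0\le s\le r$, cover $[z_{i+1},z_i]$. If $d_{q_s}\in(z_{i+1},z_i)$, then $Q(q_s+1)=i+1$ by \eqref{eq:pos}, so $i<q_s\le i+N$. Thus these intervals cut $[z_{i+1},z_i]$ into at most $N+1$ pieces. As $\log(z_i/z_{i+1})\ge1/\ell$, some $p=q_s$ satisfies
\[
\log\frac{d_p^*}{d_p}\ge\frac1{\ell(N+1)}.
\]
By \eqref{eq:ends} and the inequality $(1-e^{-x})^{-1}\le1+1/x$,
\[
\beta_p\le1+\ell(N+1)\le3N\ell.
\]

The numbers $z_p$, $d_p$ and $z_q$ are at most $z_i$, while $z_q$, $d_q$, $d_{k+1}$ and $d_{Q(k)}$ are at least $z_{k+1}$. Hence $z_q/d_{Q(k)}\le R$. Also, by \eqref{eq:beta} and Lemma~\ref{lem:chain},
\[
A_k=\beta_p\,\frac{\kappa_q}{\kappa_p}\,\frac{z_p}{z_q}\Big(\frac{d_p}{d_q}+\frac{d_p}{d_{k+1}}\Big)
\le6N\ell^5R^2\Big(\frac{S_{k+1}}{S_i}\Big)^{4\log_2\ell}.
\]
Substitution in \eqref{eq:step} gives
\[
\frac{u_k}{u_{k+1}}\le18N\ell^6R^3\Big(\frac{S_{k+1}}{S_i}\Big)^{4\log_2\ell}.
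\]
Define the increasing sequence $Y_n=3Z_n+4\log_2\ell\cdot\log S_n$. Since $18N\le\ell$, we have shown that
\begin{equation}\label{eq:wide}
\ell(Z_{k+1}-Z_k)\le7\log\ell+\sum_{j=i(k)}^k(Y_{j+1}-Y_j).
\end{equation}

A given $j$ belongs to at most $2N+1\le3N$ of the ranges $[i(k),k]$ with $k$ wide. Indeed, suppose that $i(k)\le j<k$, and let $j'$ be the first wide index after $j$. Then $j'\le k<j'+2N$, by the maximality of $i(k)$. The only other possibility is $k=j$.

If $k$ is not wide, then $\ell(Z_{k+1}-Z_k)<1$. Adding these inequalities and \eqref{eq:wide} over $k<n$, we obtain
\[
\ell Z_n\le7n\log\ell+3NY_n+O(1).
\]
By \eqref{eq:growth}, $n\log\ell\le N\log_2\ell\cdot\log S_n+O(1)$. This proves (a).

(b) Let $k$ be large and $q=Q(k+1)$. Then $\beta_q\le\ell+3$ by Lemma~\ref{lem:sep}. So \eqref{eq:step} and \eqref{eq:window} give
\[
\frac{u_k}{u_{k+1}}\le2\ell(2\ell+7)\,\frac{z_{k+1-N}}{z_{k+1}}\cdot\frac{z_{k+1-2N}}{z_{k+1}}.
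\]
For $\ell\ge14$ we have $2\ell(2\ell+7)\le5\ell^2$. Taking logarithms and summing yields $\ell Z_n\le n\log(5\ell^2)+3NZ_n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:crit}, it is enough to check \eqref{eq:crit}. In case (a) we have $\ell\ge160N$, so $9N\le2N\log_2\ell$ and $\ell-9N\ge158N\log_2\ell$. By Proposition~\ref{prop:scale}(a), the upper limit in \eqref{eq:crit} is at most $19/158<1/8$.

In case (b), write $\ell=aN$ with $a\ge200$. By \eqref{eq:growth},
\[
n\log(5\ell^2)=n\log(5a^2)+2n\log N\le\big(\log_2(5a^2)+4\big)N\log S_n+O(1).
\]
By Proposition~\ref{prop:scale}(b), the upper limit in \eqref{eq:crit} is at most
\[
\frac{\log_2(5a^2)+4}{a-3}.
\]
This expression decreases for $a\ge200$, and at $a=200$ it is less than $22/197<1/8$.
\end{proof}

\begin{remark}
If \eqref{eq:fib} and \eqref{eq:sep} hold and $S_n^{1/n}\to\gamma$, the same proof only needs $(\ell-3N)\log\gamma>8\log(5\ell^2)$. Thus the period doubling map has no acip for $\ell\ge136$, and the Fibonacci map has none for $\ell\ge212$.
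\end{remark}

\section{Fibonacci-like maps of small order}\label{sec:small}

By \cite[Theorem II]{RS}, a rational map without parabolic cycles has an acip if $\sum_n|Df^n(v)|^{-1}<\infty$ for each critical value $v$ in its Julia set. We verify this condition by the scheme used for the quadratic Fibonacci map in \cite{LM,KN}: once the scaling ratios are small, they decay exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For a large integer $M>N$, put
\[
Q(k)=0\ \text{ for }k\le M,\qquad Q(k)=k-N\ \text{ for }k>M.
\]
This map is non-decreasing, so $(Q(k+j))_{j\ge1}$ dominates $(Q(Q^2(k)+j))_{j\ge1}$ lexicographically for every $k$. This is Hofbauer's admissibility condition, so $Q$ is the kneading map of some real $f(z)=z^\ell+c$, see \cite{Ho,Br1,MS}. Define $\sigma_k=d_k/d_{Q(k)}$. By \eqref{eq:pos}, we have $\sigma_k<1$ for $k\ge M$.

\emph{The initial scales.} Since $z_0^\ell=d_0>z_0$, we have $z_0>1$. So $1<d_k\le2$ for $k<M$. Let $k\le M$ and $0\le x\le z_k$. Then $S_k=k+1$, and for $j<k$,
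\[
|f^{j+1}(x)|=\phi_j(x^\ell)\ge\phi_j(u_{j+1})=z_0>1.
\]
Hence $|\phi_k'|\ge\ell^k$ on $[0,u_k]$, and $u_k\le2\ell^{-k}$. Consequently
\begin{equation}\label{eq:start}
\max_{M\le k<M+N}\sigma_k\le z_{M-N}\to0\quad\text{as }M\to\infty.
\end{equation}

\emph{A recursion.} If $k\ge M$ and $j<k$, then $Q(j+1)<Q(k+1)$, so $d_j>z_{Q(k+1)-1}$. By Lemma~\ref{lem:reset}, $k^*=Q^2(k)$ for all $k>M$. We also have $d_M^*>1$, and $\sigma_j\le2$ for all $j$. Therefore
\begin{equation}\label{eq:space}
d_k/d_k^*\le2\sigma_k\quad\text{for }k\ge M.
\end{equation}
Suppose that $i\ge M$ and $\sigma_i,\sigma_{i+1}\le1/4$. Using $1-x\le\log(1/x)$, we get from \eqref{eq:ratio}, \eqref{eq:land} and \eqref{eq:space} that
\begin{equation}\label{eq:decay}
\frac{u_{i+1}}{u_i}\le\frac2\ell\log\frac{1+\sigma_{i+1}}{1-2\sigma_{i+1}}\le6\sigma_{i+1}.
\end{equation}
Now let $k\ge M+N$, and suppose that $\sigma_i\le1/4$ for $M\le i<k$. With $q=k+1-N<k$, inequality \eqref{eq:land} gives
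\[
\frac{d_k^\ell}{u_q}\le\frac{1+\sigma_{k+1}}{1-\sigma_{k+1}\sigma_q}\le3.
\]
Since $d_{k-N}>z_{k+1-2N}$, it follows from \eqref{eq:decay} that
\begin{equation}\label{eq:rec}
\sigma_k^\ell\le3\,\frac{u_{k+1-N}}{u_{k+1-2N}}\le3\prod_{i=\max\{M,\,k+1-2N\}}^{k-N}6\sigma_{i+1}.
\end{equation}

As $N>\ell$, we can choose $0<\eps\le1/4$ with $3\cdot6^N\eps^{N-\ell}\le2^{-\ell}$. The product in \eqref{eq:rec} is never empty. So \eqref{eq:start} and \eqref{eq:rec} show successively that $\sigma_{M+N},\dots,\sigma_{M+2N-1}$ tend to $0$ as $M\to\infty$. Fix $M$ so that $\sigma_k\le\eps$ for $M\le k<M+2N$. For $k\ge M+2N$ the product has $N$ factors, and induction gives
\[
\sigma_k\le\tfrac12\max_{k-2N<i<k}\sigma_i\le\eps.
\]
Thus $\sigma_k$ decays exponentially.

\emph{Summability.} Let $D_k=|Df^{S_k}(c)|=\ell d_k^{\ell-1}|\phi_k'(0)|$. For $k>M$, inequalities \eqref{eq:ends}, \eqref{eq:space} and \eqref{eq:decay} give
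\[
D_k\ge\frac{d_k^\ell}{u_k}\ge\frac{u_{k-1}}{u_k}\ge\frac1{6\sigma_k}.
\]
Hence $\sum_k1/D_k<\infty$.

Let $q=Q(k+1)\ge M$. The map $\phi_q$ sends $[0,d_k^\ell]$ into $[-d_q,d_q]$, and it extends diffeomorphically onto $(-2d_q,2d_q)$. Put $I=[c,c+d_k^\ell]=[c,f^{S_k}(c)]$, and let $0\le n<S_q$. By the real Koebe principle \cite{MS}, both $f^{S_q-1}|_I$ and $f^{S_q-1-n}|_{f^n(I)}$ have universally bounded distortion. So the distortion of $f^n|_I$ is at most a universal constant $K$, and
\[
|Df^{S_k+n}(c)|\ge K^{-1}D_k|Df^n(c)|\quad\text{for }0\le n<S_{k+1}-S_k.
\]
The sums $T_k=\sum_{0\le n<S_k}|Df^n(c)|^{-1}$ therefore satisfy $T_{k+1}\le(1+K/D_k)T_k$ for large $k$. They are bounded, so $f$ has an acip.
\end{proof}

\section{Equilibrium states}\label{sec:eq}

Let $\delta_*$ be the least exponent of a conformal measure. It equals the supremum of $HD(\mu)=h_\mu/\lambda(\mu)$ over the ergodic invariant probability measures with $\lambda(\mu)>0$, and the potential $-\delta_*\log|Df|$ has pressure zero, see \cite{PU}. As in \cite[Section 6]{BT}, the absence of acips restricts the equilibrium states.

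\begin{corollary}
Let $f$ be as in Theorem~\ref{thm:main}. Every ergodic invariant probability measure with $\lambda(\mu)>0$ satisfies $HD(\mu)<\delta_*$. In particular, $-\delta_*\log|Df|$ has no ergodic equilibrium state with positive Lyapunov exponent.
\end{corollary}

\begin{proof}
If $HD(\mu)=\delta_*$, then $\mu$ is an acip by Theorem~\ref{thm:dobbs}, contrary to Theorem~\ref{thm:main}. So $HD(\mu)<\delta_*$, which means that $h_\mu-\delta_*\lambda(\mu)<0$.
\end{proof}

\section*{Appendix A}

We prove Theorem~\ref{thm:pos} by combining the symmetry $z\mapsto-z$ with a density argument. On the real line, the argument is the one Martens used for Lebesgue measure in \cite[Lemma 3.9]{Ma}. We need the following consequence of \cite[Theorem 3.2]{Ma}, which holds for S-unimodal maps without periodic attractors.

\begin{itemize}
\item[(M)] There are a constant $K$ and intervals $U_n=(-a_n,a_n)$ with $a_n\to0$, such that every $x\in\J\cap\R$ whose orbit meets $U_n$ lies in an interval which some iterate of $f$ maps diffeomorphically onto $U_n$ with distortion at most $K$.
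\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\mu\ll\mu_\delta$ be an acip. Every conformal measure of a real unimodal polynomial is ergodic \cite[Corollary 2]{Pr}, so $\mu$ is ergodic. Let $X$ be the set of points along whose whole forward orbit $d\mu/d\mu_\delta$ is positive. Then $\mu(X)=1$ and $f(X)\subset X$, and the two measures have the same null sets in $X$. Note that $\mu(\{0\})=0$, as $0$ is not periodic. By conformality, $\mu_\delta$ is invariant under $z\mapsto-z$, and $f$ maps $\mu_\delta$-null sets to $\mu_\delta$-null sets. We claim that
\begin{equation}\label{eq:sym}
\mu_\delta(X\cap(-X))>0.
\end{equation}

Call $x\in\J$ \emph{conical} if there are $r>0$ and $n_j\to\infty$ such that $f^{n_j}$ maps a neighbourhood of $x$ univalently onto the disc $B(f^{n_j}(x),r)$. A recurrent point of $\J\sm\R$ is conical, since the critical orbit is real. A real recurrent point $x$ with $0\notin\omega(x)$ is also conical, since $\omega(x)$ is then a hyperbolic set, see \cite[Chapter III]{MS}. As $\mu$-almost every point is recurrent, one of the following cases occurs.

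\emph{Case 1: the conical points have positive $\mu$-measure.} By the Besicovitch density theorem, some conical point $x$ is a $\mu_\delta$-density point of $X$. Put
\[
B_j=B\big(x,\tfrac r8|Df^{n_j}(x)|^{-1}\big).
\]
By the Koebe theorems, $f^{n_j}$ is univalent on $B_j$ with bounded distortion, and
\[
B(f^{n_j}(x),r/32)\subset f^{n_j}(B_j)\subset B(f^{n_j}(x),r).
\]
The radii of the $B_j$ tend to $0$, because every neighbourhood of $x$ contains escaping points. By conformality,
\[
\mu_\delta\big(f^{n_j}(B_j)\sm X\big)\le C\,\frac{\mu_\delta(B_j\sm X)}{\mu_\delta(B_j)}\to0.
\]
Passing to a subsequence, we find a disc $B$ centred in $\J$ with $\mu_\delta(B\sm X)=0$. Some iterate of $B$ covers $\J$. So $\mu_\delta(X)=1$, and \eqref{eq:sym} holds.

\emph{Case 2: $\mu$-almost every $x$ is real and satisfies $0\in\omega(x)$.} For a finite Borel measure on $\R$, the density theorem holds along arbitrary intervals shrinking to the point. Choose such a density point $x$ of $X$ for $\mu_\delta|_\R$, with $0\in\omega(x)$. Let $I_n\ni x$ be the interval given by (M). Then $|I_n|\to0$, since the preimages of $0$ are dense in $\J\cap\R$. We have $\mu_\delta(I_n)>0$, hence $\mu_\delta(U_n)>0$, and
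\[
\frac{\mu_\delta(U_n\sm X)}{\mu_\delta(U_n)}\le K^\delta\,\frac{\mu_\delta(I_n\sm X)}{\mu_\delta(I_n)}\to0.
\]
By symmetry, the left hand side is unchanged when $X$ is replaced by $-X$. This again proves \eqref{eq:sym}.

By \eqref{eq:sym} there is a Borel set $E\subset X\cap(-X)$ of positive measure with $E\cap(-E)=\emptyset$. Any set $f^{-1}(A)$ is symmetric. If it contains $\mu$-almost all of $E$, it therefore contains $\mu$-almost all of $-E$, and $\mu(-E)>0$. So $E$ is not of the form $f^{-1}(A)$ modulo $\mu$. For a transformation of zero entropy, every measurable set is of this form \cite[Chapter 4]{Wa}. Hence $h_\mu>0$, and Ruelle's inequality $h_\mu\le2\max\{\lambda(\mu),0\}$ gives $\lambda(\mu)>0$. Finally $\mu\ge\eps\mu_\delta$ by Theorem~\ref{thm:dobbs}, so the support of $\mu$ is $\J$.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
The point $c-v_k$ is critical for $f^{S_k-1}$, so $f^{m-1}(c-v_k)=0$ for some $0<m<S_k$. This $m$ is unique because $0$ is not periodic. The map $f^{S_k-1}$ has no critical point in $(c-v_k,c+u_{k-1})$. So $f^{m-1}$ has neither critical points nor zeros there, and $h$ is an increasing diffeomorphism with $h(-v_k)=0$.

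As $f$ is even, $\phi_k=\pm f^{S_k-m}\circ h$ on $[-v_k,u_k]$. Therefore $f^{S_k-m}$ is monotone on $[0,h(u_k)]$ and vanishes at $h(u_k)$. That is, $h(u_k)$ is a closest precritical point $z_{k^*}$ of order $S_{k^*}=S_k-m$. Evaluating at $-v_k$ gives $d_k^*=d_{k^*}$. Also $m\ge S_k-S_{k-1}=S_{Q(k)}$. This proves (a).

The map $g(x)=h(x^\ell)=|f^m(x)|$ is increasing on $[0,z_k]$, and $g(0)>0$. If $g(x)\le x$ for some $x$ in this interval, then $g^n(0)$ increases to a fixed point of $g$. The critical orbit then converges to a periodic orbit. This is impossible, as $0$ is recurrent and not periodic. This proves (b).

If $S_{k^*}>m$, then $c-v_k$ is a critical point of $f^{S_{k^*}-1}$. This map has no critical point in $(c-v_k,c]$, so $v_{k^*}=v_k$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reset}]
We have $\phi_{k+1}=\pm f^{S_q}\circ\phi_k$. As $u$ decreases from $0$ to $-v_k$, the value $\phi_k(u)$ increases from $d_k$ to $d_k^*$. By \eqref{eq:pos}, the first critical point of $f^{S_q}$ to the right of $d_k$ is $z_{q-1}$.

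If $d_k^*>z_{q-1}$, it follows that $\phi_k(-v_{k+1})=z_{q-1}$. Then $m_{k+1}=S_k+S_{q-1}$, so $S_{k+1}-m_{k+1}=S_q-S_{q-1}=S_{Q(q)}$. Otherwise $v_{k+1}=v_k<\infty$, and so $m_{k+1}=m_k$.
\end{proof}

\end{document}
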